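\documentclass[11pt,a4paper,fleqn]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\def\hmix{h$^{\mathrm{mix}}$}
\def\hecc{h$^{\mathrm{ecc}}$}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{quintro}[thmintro]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qu}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
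\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Spherical completions of Hensel minimal fields]{Existence and uniqueness of spherical completions of Hensel minimal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the spherically complete elementary extensions of a Hensel minimal valued field, of arbitrary ramification, by their leading term structures. It follows that the immediate one constructed by Bradley-Williams and Halupczok is unique, and that their finite ramification hypothesis can be weakened to spherical completeness of the residue ring modulo $p$. We also show that it cannot be weakened to definable spherical completeness: an ultraproduct of $p$-adic fields with an angular component map need not be elementarily equivalent to any spherically complete field. This answers two of their questions.
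\end{abstract}

\maketitle

A valued field is \emph{spherically complete} if no chain of balls in it has empty intersection. By results of Krull \cite{Kru} and Kaplansky \cite{Kap42}, every valued field has an immediate extension with this property, and in equi-characteristic $0$ there is only one, up to isomorphism. When the field carries additional structure, one wants that structure to extend as well, in only one way and without changing the truth of any first order statement.

A natural setting for this problem is Hensel minimality, the tameness condition introduced in \cite{CHR} and, in mixed characteristic, in \cite{CHRV}. We use $0$-\hmix-minimality, which is the weakest of the variants considered there (see Remark~\ref{r.ecc}) and which is called $0$-h-minimality in equi-characteristic $0$. Bradley-Williams and Halupczok \cite[Theorem~1]{BWH} proved that a $0$-\hmix-minimal field has a spherically complete immediate elementary extension, provided that it is of equi-characteristic $0$ or finitely ramified. Some proviso is needed, because a field with such an extension must be \emph{definably spherically complete}: its definable chains of balls have non-empty intersection. They asked the following \cite[Questions~4.1 and~4.2]{BWH}.

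\setcounter{thmintro}{-1}
\begin{quintro}\label{Q}
Let $K$ be a $0$-\hmix-minimal valued field.
\begin{enumerate}
\item[(a)] If $K$ is of equi-characteristic $0$ or finitely ramified, is its spherically complete immediate elementary extension unique up to isomorphism over $K$?
\item[(b)] For arbitrary ramification, is definable spherical completeness enough for the existence of a spherically complete elementary extension, or even of an immediate one?
\end{enumerate}
\end{quintro}

Uniqueness is classical for pure valued fields, and Kaplan \cite[Corollary~1.12]{Kap21} proved it for power bounded $T$-convex valued fields. Concerning (b), Freni \cite{Fre} showed that $T$-convex valued fields with an exponential are definably spherically complete, although by \cite{KKS} they have no spherically complete models. Those fields are not Hensel minimal, so this leaves (b) open.

We show that the answer to (a) is yes and that the answer to (b) is no. Throughout, $p$ is the residue characteristic if that is positive, and $p := 1$ otherwise. We call the residue ring $\OO_K/p\OO_K$ \emph{spherically complete} if every chain of cosets of principal ideals in it has non-empty intersection.

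\begin{thmintro}\label{t.imm}
Let $K$ be a valued field of characteristic $0$ with $0$-\hmix-minimal theory.
\begin{enumerate}
\item Suppose that $\OO_K/p\OO_K$ is spherically complete. Then $K$ has a spherically complete immediate elementary extension. This extension is unique up to isomorphism over $K$, and it embeds elementarily over $K$ into every spherically complete elementary extension of $K$.
\item Otherwise, some $0$-\hmix-minimal expansion of $K$ has no spherically complete elementary extension.
\end{enumerate}
\end{thmintro}

In the cases treated in \cite{BWH}, the ring $\OO_K/p\OO_K$ has only finitely many ideals, so part (1) applies. It also applies to some infinitely ramified fields, such as Puiseux series over a spherically complete extension of $\mathbb{C}_p$, with the composed valuation.

Theorem~\ref{t.imm} comes from a description of \emph{all} spherically complete elementary extensions, which needs no hypothesis other than Hensel minimality. Write $\RV_\bullet(K)$ for the family of leading term structures $\RV_{|p^n|}$ of $K$ (for $n \in \NN$), with all relations that are definable in $K$ with parameters. The residue ring modulo $p$ is interpretable in $\RV_\bullet(K)$, so it makes sense for any elementary extension of $\RV_\bullet(K)$.

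\begin{thmintro}\label{t.class}
Let $K$ be a valued field of characteristic $0$ with $0$-\hmix-minimal theory. Then $L \mapsto \RV_\bullet(L)$ induces a bijection between
\begin{itemize}
\item the spherically complete elementary extensions of $K$, up to isomorphism over $K$, and
\item the elementary extensions of $\RV_\bullet(K)$ whose residue ring modulo $p$ is spherically complete, up to isomorphism over $\RV_\bullet(K)$.
\end{itemize}
Moreover, for spherically complete $L, L' \succ K$, every elementary embedding $\RV_\bullet(L) \to \RV_\bullet(L')$ is induced by an elementary embedding $L \to L'$ over $K$.
\end{thmintro}

For example, in equi-characteristic $0$, every elementary extension of the leading term structure of $K$ belongs to exactly one spherically complete elementary extension of $K$.

Our answer to (b) shows that no infinitely ramified theory is safe from counterexamples.

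\begin{thmintro}\label{t.no}
Let $K$ be an infinitely ramified valued field of mixed characteristic which is definably spherically complete and has $0$-\hmix-minimal theory. Then some elementary extension of $K$ has an expansion by one predicate which is still definably spherically complete and $0$-\hmix-minimal, but whose theory has no spherically complete model.
\end{thmintro}

The failure also occurs in one of the standard languages for $p$-adic fields. A uniformizer $\pi$ of a finite extension of $\QQ_p$ determines an \emph{angular component map modulo $p$}, by $\ac(\pi^i u) := u \bmod p$ for $i \in \ZZ$ and $|u| = 1$.

\begin{thmintro}\label{t.padic}
Fix a prime $p$, and let $K$ be an ultraproduct of finite extensions of $\QQ_p$, each equipped with an angular component map modulo $p$. Then $K$ is definably spherically complete and $0$-\hmix-minimal. Its theory has a spherically complete model if and only if the ramification indices of the factors are bounded on a set in the ultrafilter.
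\end{thmintro}

Since every factor is spherically complete, it follows that no set of first order axioms singles out the Hensel minimal fields that have a spherically complete elementary extension. We also show that when such an extension exists, an immediate one may fail to exist (Example~\ref{e.noimm}) or to be unique (Example~\ref{e.many}). We do not settle the restriction of (b) to the pure valued field language; see Section~\ref{sec:qu}.

\section{Notations and Assumptions}

Valued fields are non-trivially valued and, except in Section~\ref{sec:qu}, of characteristic $0$. They are structures in a one-sorted language $\LL$ containing the valued field language. Our notation is close to that of \cite{CHR,BWH}.
\begin{itemize}
\item The valuation $|\cdot|$ is written multiplicatively. The value group of $K$ is $\Gamma_K^\times$ and its valuation ring is $\OO_K$. A field of mixed characteristic is \emph{finitely ramified} if only finitely many values lie between $|p|$ and $1$, and \emph{infinitely ramified} otherwise.
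\item A \emph{ball} is an open ball $B_{<\gamma}(a)$ or a closed ball $B_{\le\gamma}(a)$ of radius $\gamma \in \Gamma_K^\times$. If $B$ is a ball, then $B - B$ is the translate of $B$ containing $0$. Chains are non-empty.
\item For $n \in \NN$, we abbreviate $\RV_{|p^n|}$ by $\RV_n$. Thus $\RV_n(K) = (K^\times/B_{<|p^n|}(1)) \cup \{0\}$, and the natural map $\rv_n\colon K \to \RV_n(K)$ satisfies
\[
\rv_n(x) = \rv_n(x') \iff x = x' \text{ or } |x - x'| < |p^n x|.
\]
An extension $K \subseteq L$ is immediate if and only if $\RV_0(K) = \RV_0(L)$.
\item The $\RV_n$ are treated as imaginary sorts, and an \emph{$\RV$-product} is a finite product of these sorts. The structure $\RV_\bullet(K)$ has one relation symbol for each $K$-definable subset of an $\RV$-product. For $L \succ K$, we regard $\RV_\bullet(L)$ as a structure in that same language, so that $\RV_\bullet(K) \prec \RV_\bullet(L)$.
\item We write $\acl_{\VF}(A)$ for the set of field elements in the model theoretic algebraic closure of $A$.
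\end{itemize}
For $x \in \OO_K$, the class $x \bmod p$ is determined by $\rv_1(x)$. This gives the interpretation of $\OO_K/p\OO_K$ in $\RV_\bullet(K)$ used in Theorem~\ref{t.class}.

A theory is \emph{$0$-\hmix-minimal} \cite[Definition~2.2.1]{CHRV} if the following holds for every model $M$, every $A \subseteq M$ and every $(A \cup \RV_\bullet(M))$-definable $X \subseteq M$: there are a finite non-empty $A$-definable set $C \subseteq M$ and an $\ell \in \NN$ such that the tuple $(\rv_\ell(x-c))_{c \in C}$ determines whether $x \in X$. We apply the same term to models of such a theory. Pure Henselian valued fields of characteristic $0$ are $0$-\hmix-minimal, by \cite[Corollary~6.2.7]{CHR} and \cite[Theorem~2.2.8]{CHRV}. Compactness gives a version of the definition for families.

\begin{lem}[{\cite[Section~2.3]{CHRV}; see also \cite[Lemma~1.2]{BWH}}]\label{l.prep}
Let $M$ be $0$-\hmix-minimal, let $A \subseteq M$, let $Z$ be an $\RV$-product, and let $W \subseteq M \times Z$ be $(A \cup \RV_\bullet(M))$-definable. Then there are a finite non-empty $A$-definable set $C \subseteq M$ and an $\ell \in \NN$ such that the fiber $W_x \subseteq Z$ is determined by $(\rv_\ell(x-c))_{c \in C}$.
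\end{lem}

(The cited statements involve a single sort $\RV_n$. One reduces to that case by pulling back to the largest $n$ that occurs.)

\begin{rmk}\label{r.ecc}
It is noted in \cite{BWH} that all variants of Hensel minimality in \cite{CHRV} imply $0$-\hmix-minimality, with the possible exceptions of $0$-\hecc-minimality and the stronger $0$-h$^{\mathrm{coars}}$-minimality. In fact these imply it too.

To see this, let $X$ be $(A \cup \RV_\bullet(M))$-definable in a model $M$ of a $0$-\hecc-minimal theory. We may assume that $A$ is finite and that $M$ is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Then the coarsened valuation with ring $\OO_M[1/p]$ is non-trivial, and by assumption $M$ is $0$-h-minimal for this valuation, in the language expanded by it. Two elements have the same coarse leading term if and only if they have the same image under every $\rv_n$. So there is a finite set $C$, definable over $A$ in the expanded language, such that $(\rv_n(x-c))_{c \in C, n \in \NN}$ determines whether $x \in X$. By saturation, one $n$ suffices. Every $\LL$-automorphism over $A$ preserves $\OO_M[1/p]$ and hence $C$, so $C$ is $A$-definable in $\LL$.
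\end{rmk}

\section{Lemmas}

We begin by separating the chains of balls that Hensel minimality controls from those that live in the residue ring modulo $p$.

\begin{defn}
A chain of balls is \emph{steep} if for each member $B$ there is a member $B'$ with $B' - B' \subseteq p\,(B - B)$. A valued field is \emph{steeply complete} if every steep chain of balls in it has non-empty intersection.
\end{defn}

In equi-characteristic $0$, every chain is steep.

\begin{lem}\label{l.steep}
Let $K$ be a valued field.
\begin{enumerate}
\item $K$ is spherically complete if and only if it is steeply complete and $\OO_K/p\OO_K$ is spherically complete.
\item If $\OO_K/p\OO_K$ is spherically complete and $L$ is an immediate extension of $K$, then $\RV_n(L) = \RV_n(K)$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The cosets of principal ideals of $\OO_K/p\OO_K$ correspond to the closed balls in $\OO_K$ of radius at least $|p|$. This gives the forward implication in (1).

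Now suppose that $\OO_K/p\OO_K$ is spherically complete. A chain of closed balls which is not steep has a member $B$, of radius $\gamma$ say, such that all members have radius greater than $|p|\gamma$. Discard the members larger than $B$ and apply an affine map sending $B$ onto $\OO_K$. The resulting chain has non-empty intersection by assumption. Hence
\begin{equation}\label{eq.steep}
\text{every chain of closed balls in $K$ with empty intersection is steep.}
\end{equation}
As spherical completeness can be tested on closed balls, this proves (1).

For (2), let $\alpha \in L \setminus K$. The extension is immediate, so $\{|\alpha - a| : a \in K\}$ is a subset of $\Gamma_K^\times$ without minimum. The sets
\begin{equation}\label{eq.Ba}
B_a := \{x \in K : |x - \alpha| \le |a - \alpha|\} \qquad (a \in K)
\end{equation}
therefore form a chain of closed balls with empty intersection. It is steep by \eqref{eq.steep}. Starting from $B_0$ and using steepness $n$ times, we find $a \in K$ with $|\alpha - a| \le |p^n\alpha|$. Any $a' \in K$ strictly closer to $\alpha$ satisfies $\rv_n(a') = \rv_n(\alpha)$.
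\end{proof}

Let $N$ and $L$ be models of the same complete $0$-\hmix-minimal theory, and let $\sigma\colon \RV_\bullet(N) \to \RV_\bullet(L)$ be a sort preserving map. We call a map $f\colon A \to L$, with $A \subseteq N$, \emph{$\sigma$-elementary} if $f \cup \sigma$ is a partial elementary map. Since elementary maps extend to algebraic closures, such an $f$ has a $\sigma$-elementary extension to $\acl_{\VF}(A)$.

\begin{lem}\label{l.ext}
Let $f\colon A \to L$ be $\sigma$-elementary, where $A = \acl_{\VF}(A)$, and let $\alpha \in N \setminus A$. Then the sets
\[
B_{a,n} := \{y \in L : \rv_n(y - f(a)) = \sigma(\rv_n(\alpha - a))\} \qquad (a \in A,\ n \in \NN)
\]
form a steep chain of balls. If $\beta$ lies in all of them, then $f \cup \{\alpha \mapsto \beta\}$ is $\sigma$-elementary.
\end{lem}

\begin{proof}
The set $B_{a,n}$ is an open ball of radius $|p^n| \cdot |\sigma(\rv_0(\alpha - a))|$. Any two of these balls meet, because $f \cup \sigma$ is elementary and the corresponding balls in $N$ both contain $\alpha$. So they form a chain, and the formula for the radii shows that it is steep.

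Suppose that $N \models \phi(\alpha, b, \xi)$, for tuples $b$ from $A$ and $\xi$ from $\RV_\bullet(N)$. Apply $0$-\hmix-minimality to the set $\phi(N, b, \xi)$ to obtain $C$ and $\ell$. Then $C \subseteq \acl_{\VF}(A) = A$, and with $\eta_c := \rv_\ell(\alpha - c)$, we have
\[
N \models \forall x\, \Big(\bigwedge_{c \in C} \rv_\ell(x - c) = \eta_c \ \to\ \phi(x, b, \xi)\Big).
\]
All parameters of this sentence lie in the domain of $f \cup \sigma$. We transfer it to $L$ and take $x = \beta$, which gives $L \models \phi(\beta, f(b), \sigma(\xi))$.
\end{proof}

An \emph{$\RV$-expansion} is an expansion by predicates for subsets of $\RV$-products (formally, for their preimages in powers of the field). The next lemma is a form of the resplendency results \cite[Theorem~4.1.19]{CHR} and \cite[Proposition~2.6.5]{CHRV}. We include a proof of the version that we need.

\begin{lem}\label{l.resp}
Every $\RV$-expansion of a $0$-\hmix-minimal field is $0$-\hmix-minimal.
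\end{lem}

\begin{proof}
Let $\LL' \supseteq \LL$ be the expanded language and set $\kappa := \#\LL' + \aleph_0$. It suffices to verify the definition in each $\kappa^+$-saturated model $M$ of the $\LL'$-theory. Algebraic closures are taken in $\LL$.

Let $\mathscr{F}$ be the set of maps $f\colon A \to M$ which are $\mathrm{id}$-elementary for $\LL$, where $A = \acl_{\VF}(A)$ and $\#A \le \kappa$. This set is closed under inverses, and by Lemma~\ref{l.ext} and saturation it is a back-and-forth system. Its members satisfy $\rv_n(f(a)) = \rv_n(a)$, so they preserve every predicate on an $\RV$-product. Hence they are $\LL'$-elementary over $\RV_\bullet(M)$.

Let $X \subseteq M$ be $\LL'$-definable over $A_0 \cup \RV_\bullet(M)$, with $A_0 \subseteq M$ finite, and set $A := \acl_{\VF}(A_0)$. Suppose that $\rv_n(x - a) = \rv_n(x' - a)$ for all $a \in A$ and all $n$. Then either $x = x'$, or $\mathrm{id}_A \cup \{x \mapsto x'\}$ extends to a member of $\mathscr{F}$ by Lemma~\ref{l.ext}. So $x \in X$ if and only if $x' \in X$. By saturation, one $n$ and finitely many $a$ are enough for this conclusion, and these $a$ lie in a finite $A_0$-definable set.
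\end{proof}

\section{Spherically complete models}

In this section we prove Theorems~\ref{t.imm} and~\ref{t.class}. Both follow from an existence result and a uniqueness result for steeply complete models.

\begin{prop}\label{p.ex}
Let $K$ be $0$-\hmix-minimal and let $R \succ \RV_\bullet(K)$. Then there is a steeply complete $L \succ K$ such that $\RV_\bullet(L)$ is isomorphic to $R$ over $\RV_\bullet(K)$.
\end{prop}

\begin{proof}
Set $\kappa := \#K + \#R + \#\LL$ and let $M \succ K$ be $\kappa^+$-saturated. Then $\RV_\bullet(M)$ is $\kappa^+$-saturated too, so we may assume that $\RV_\bullet(K) \prec R \prec \RV_\bullet(M)$. Write $R_n$ for the $n$-th sort of $R$.

Call a set $A$ with $K \subseteq A \subseteq M$ \emph{good} if every non-empty $(A \cup R)$-definable subset of an $\RV$-product has a point with coordinates in $R$. The set $K$ is good since $R \prec \RV_\bullet(M)$, and the union of a chain of good sets is good. Let $L$ be a maximal good set. Note that
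\begin{equation}\label{eq.fin}
\text{every finite $(L \cup R)$-definable subset of $\RV_n(M)$ is contained in $R_n$,}
\end{equation}
because such a set stays $(L \cup R)$-definable when its points in $R_n$ are removed. The proposition follows from the five claims below.

\begin{claim}\label{c.acl}
$L = \acl_{\VF}(L \cup R)$. In particular, $L$ is a subfield and a substructure of $M$.
\end{claim}
\begin{claim}\label{c.add}
If $\alpha \in M$ satisfies $\rv_n(\alpha - a) \in R_n$ for all $a \in L$ and all $n$, then $\alpha \in L$.
\end{claim}
\begin{claim}\label{c.onto}
$\rv_n(L) = R_n$ for all $n$.
\end{claim}
\begin{claim}\label{c.elem}
$L \prec M$.
\end{claim}
\begin{claim}\label{c.steep}
$L$ is steeply complete.
\end{claim}

The averaging in the proof of Claim~\ref{c.acl} comes from \cite[Lemma~2.5.3]{CHR}, and the proof of Claim~\ref{c.elem} is the Tarski--Vaught argument from \cite[Proposition~3.1]{BWH}.

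\begin{proof}[Proof of Claim~\ref{c.acl}]\renewcommand{\qedsymbol}{$\square$ (Claim A)}
By maximality, $L$ contains every field element that is definable over $L \cup R$. Let $c \in M$ be algebraic over $L \cup R$, let $C$ be the finite set of realizations of $\tp(c/L \cup R)$, and set $m := \#C$. The mean $\mu := \frac1m \sum_{x \in C} x$ lies in $L$. Choose $n$ with $|p^n| \le |m|$. By \eqref{eq.fin}, the elements $\rv_n(x - \mu)$ for $x \in C$ lie in $R_n$. As all $x \in C$ have the same type over $L \cup R$, these elements are all equal. If $c \ne \mu$, it follows that $|x - c| < |m| \cdot |c - \mu|$ for all $x \in C$, which contradicts $\sum_{x \in C}(x - c) = m(\mu - c)$. So $c = \mu \in L$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c.add}]\renewcommand{\qedsymbol}{$\square$ (Claim B)}
An $(L \cup \{\alpha\} \cup R)$-definable subset of an $\RV$-product $Z$ is the fiber $W_\alpha$ of some $(L \cup R)$-definable $W \subseteq M \times Z$. Lemma~\ref{l.prep}, with $A = L$, provides $C$ and $\ell$, and $C \subseteq L$ by Claim~\ref{c.acl}. The elements $\eta_c := \rv_\ell(\alpha - c)$ lie in $R$ by assumption, and
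\[
W_\alpha = \Big\{\zeta \in Z : \exists x\, \Big(\bigwedge_{c \in C} \rv_\ell(x - c) = \eta_c \ \wedge\ (x, \zeta) \in W\Big)\Big\}.
\]
So $W_\alpha$ is $(L \cup R)$-definable. Hence $L \cup \{\alpha\}$ is good, and $\alpha \in L$ by maximality.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c.onto}]\renewcommand{\qedsymbol}{$\square$ (Claim C)}
We have $\rv_n(L) \subseteq R_n$ by \eqref{eq.fin}. Suppose that $\xi_n \in R_n \setminus \rv_n(L)$. The projections $R_{j+1} \to R_j$ are surjective, so $\xi_n$ extends to a compatible sequence of elements $\xi_j \in R_j$, $j \ge n$. By saturation, there is an $\alpha \in M$ with $\rv_j(\alpha) = \xi_j$ for all $j \ge n$.

Let $a \in L$ and $i \in \NN$. Since $\rv_n(a) \ne \rv_n(\alpha)$, we have $|\alpha - a| \ge |p^n\alpha| > 0$. Thus every $x$ with $\rv_{n+i}(x) = \xi_{n+i}$ satisfies
\[
|x - \alpha| < |p^{n+i}\alpha| \le |p^i| \cdot |\alpha - a|,
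\]
that is, $\rv_i(x - a) = \rv_i(\alpha - a)$. So $\rv_i(\alpha - a)$ is definable from $a$ and $\xi_{n+i}$, and it lies in $R_i$ by \eqref{eq.fin}. Now Claim~\ref{c.add} gives $\alpha \in L$, contrary to the choice of $\xi_n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c.elem}]\renewcommand{\qedsymbol}{$\square$ (Claim D)}
Let $X \subseteq M$ be non-empty and $L$-definable. We must show that $X$ meets $L$. By $0$-\hmix-minimality and Claim~\ref{c.acl}, $X$ is a union of fibers of a map $\rho\colon x \mapsto (\rv_\ell(x - c))_{c \in C}$ with $C \subseteq L$ finite and non-empty. As $L$ is good, $\rho(X)$ has a point $(\xi_c)_{c \in C}$ with coordinates in $R$. The fiber over this point is the intersection of the sets $c + \rv_\ell^{-1}(\xi_c)$. These are finitely many balls or singletons with a common point, so the fiber equals one of them. Each of them meets $L$, by Claim~\ref{c.onto}.
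\end{proof}

\begin{proof}[Proof of Claim~\ref{c.steep}]\renewcommand{\qedsymbol}{$\square$ (Claim E)}
Suppose that some steep chain of balls in $L$ has empty intersection. It has at most two members of each radius, hence at most $\kappa$ members by Claim~\ref{c.onto}. So some $\alpha \in M$ lies in all the corresponding balls of $M$.

Let $a \in L$ and $n \in \NN$. Choose a member $B$ of the chain with $a \notin B$, then a member $B' \subseteq B$ with $B' - B' \subseteq p^n(B - B)$, and then $b \in B'$. Every element of $B - B$ has valuation less than $|b - a|$, so $|\alpha - b| < |p^n| \cdot |b - a|$. Therefore $\rv_n(\alpha - a) = \rv_n(b - a) \in R_n$. By Claim~\ref{c.add}, $\alpha$ lies in $L$, and hence in the intersection of the chain. This is a contradiction.
\end{proof}

Thus $K \prec L$, the field $L$ is steeply complete, and $\RV_\bullet(L) = R$.
\end{proof}

The uniqueness proof follows Kaplansky's scheme of extending an embedding by one element at a time. For pure valued fields of equi-characteristic $0$, a similar argument relative to $\RV$ appears in \cite[Lemma~4.1.4]{GHM}.

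\begin{prop}\label{p.lift}
Let $N$ and $L$ be models of a complete $0$-\hmix-minimal theory, with $L$ steeply complete, and let $\sigma\colon \RV_\bullet(N) \to \RV_\bullet(L)$. Then every $\sigma$-elementary map extends to an elementary embedding $f\colon N \to L$ which induces $\sigma$. If $N$ is also steeply complete and $\sigma$ is surjective, then every such $f$ is an isomorphism.
\end{prop}

\begin{proof}
By Zorn's Lemma, the given map has a maximal $\sigma$-elementary extension $f\colon A \to L$. Maximality implies $A = \acl_{\VF}(A)$, and then Lemma~\ref{l.ext} and steep completeness of $L$ imply $A = N$.

Under the additional assumptions, apply the first part to the $\sigma^{-1}$-elementary map $f^{-1}\colon f(N) \to N$. It extends to an injection $L \to N$. Since $f^{-1}$ is already surjective, $f(N) = L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.class}]
The map is well defined by Lemma~\ref{l.steep}(1). It is surjective by Proposition~\ref{p.ex} and the same lemma. If $L, L' \succ K$ and $\sigma\colon \RV_\bullet(L) \to \RV_\bullet(L')$ is an elementary embedding, then $\mathrm{id}_K$ is $\sigma$-elementary, because all $K$-definable relations belong to the language of $\RV_\bullet(K)$. So Proposition~\ref{p.lift} gives both injectivity and the last assertion.
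\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.imm}]
(1) By Lemma~\ref{l.steep}(2), an elementary extension $L$ of $K$ is immediate if and only if $\RV_\bullet(L) = \RV_\bullet(K)$. Existence and uniqueness therefore follow from Theorem~\ref{t.class}, applied to the trivial extension of $\RV_\bullet(K)$. For any spherically complete $L' \succ K$, the inclusion $\RV_\bullet(K) \to \RV_\bullet(L')$ lifts to the required embedding.

(2) We argue as in \cite[Example~1.5]{BWH}. There is a chain of closed balls in $\OO_K$, of radii at least $|p|$, with empty intersection. Consider the set of pairs $(x,y)$ such that $x$ lies in a member of radius $|y|$. It is the preimage of a subset of $\RV_1^2$, so naming it preserves $0$-\hmix-minimality by Lemma~\ref{l.resp}. In every elementary extension of the expansion, it defines a chain of balls with empty intersection.
\end{proof}

Theorem~\ref{t.class} also gives a positive answer to Question~\ref{Q}(b) in an infinitely ramified case.

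\begin{cor}\label{c.tame}
Let $K$ be $0$-\hmix-minimal and definably spherically complete, with perfect residue field and $p$-divisible value group. Suppose that every definable subset of an $\RV$-product is definable, with parameters, in the pure valued field language. Then every spherically complete immediate extension of the valued field $K$ can be expanded to an elementary extension of $K$.
\end{cor}

\begin{proof}
We first show that $K$ is algebraically maximal. Suppose that $K(\alpha)$ is a proper immediate algebraic extension, let $g$ be the minimal polynomial of $\alpha$, and extend the valuation to the algebraic closure. Consider the chain \eqref{eq.Ba}. For each root $\beta$ of $g$, either $|x - \beta| = |x - \alpha|$ for all $x \in K$, or $|x - \beta|$ is constant on some member of the chain. So there are $a \in K$ and $d \ge 1$ such that $|g(x)/g(a)| = (|x - \alpha|/|a - \alpha|)^d$ for all $x \in B_a$. Then $x \mapsto |x - \alpha|$ is definable on $B_a$, and $(B_x)_{x \in B_a}$ is a definable chain with empty intersection, a contradiction.

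Let $K_0$ be the pure valued field underlying $K$, and let $L_0$ be a spherically complete immediate extension. Algebraically maximal fields with perfect residue field and $p$-divisible value group are tame, and an extension of tame fields is elementary if the extensions of residue fields and of value groups are \cite[Theorems~3.2 and~1.4]{Kuh}. So $K_0 \prec L_0$. By assumption, $\RV_\bullet(K_0)$ and $\RV_\bullet(K)$ are the same structure. Theorem~\ref{t.class} for $K$ thus gives a spherically complete $L \succ K$ with $\RV_\bullet(L) \cong \RV_\bullet(L_0)$. By Theorem~\ref{t.class} for the Henselian field $K_0$, the valued fields $L$ and $L_0$ are isomorphic over $K$.
\end{proof}

\section{Counterexamples}

Theorems~\ref{t.no} and~\ref{t.padic} rest on the same obstruction. Informally, it is a definable way of storing information in an element of $\OO_K$, one entry for each radius in a set that looks finite from inside the structure.

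\begin{defn}
A \emph{register} in $K$ consists of a non-empty definable set $I \subseteq \{\gamma \in \Gamma_K^\times : \gamma \le 1\}$ and a definable map $F\colon \OO_K \times I \to I$ with the following properties.
\begin{enumerate}
\item[(R1)] Every non-empty subset of $I$ that is definable with parameters has a minimum and a maximum.
\item[(R2)] If $|x - x'| < \gamma$, then $F(x, \gamma) = F(x', \gamma)$.
\item[(R3)] For all $x \in \OO_K$ and $\gamma, \delta \in I$, there is an $x' \in \OO_K$ such that $F(x', \gamma) = \delta$ and such that $|x - x'| < \gamma'$ for all $\gamma' \in I$ with $\gamma' > \gamma$.
\end{enumerate}
Its \emph{size} is $\#I$.
\end{defn}

The next proposition is in the spirit of the work of Malliaris and Shelah \cite{MS} on upper bounds of chains in pseudofinite trees. Spherical completeness provides such bounds for chains of every length, and this permits a short direct proof.

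\begin{prop}\label{p.reg}
Every register in a spherically complete field has finite size.
\end{prop}

\begin{proof}
Let $(I, F)$ be a register in a spherically complete field $K$.

\begin{claim*}
Let $(\gamma_i)_{i < \theta}$ be a strictly decreasing sequence in $I$, indexed by an ordinal, and let $(\delta_i)_{i < \theta}$ be any sequence in $I$. Then some $x \in \OO_K$ satisfies $F(x, \gamma_i) = \delta_i$ for all $i$.
\end{claim*}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\square$ (Claim)}
We recursively choose a decreasing chain of balls $B_i = B_{<\gamma_i}(x_i) \subseteq \OO_K$ with $F(x_i, \gamma_i) = \delta_i$. At stage $i$, spherical completeness gives a $y \in \OO_K$ lying in $B_j$ for all $j < i$. By (R3), there is an $x_i$ with $F(x_i, \gamma_i) = \delta_i$ and $|x_i - y| < \gamma_j$ for all $j < i$, so that $B_i \subseteq B_j$. By (R2), any $x$ in the intersection of the whole chain is as required.
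\end{proof}

Suppose that $I$ is infinite. By (R1), it has an initial segment $\beta_0 < \beta_1 < \cdots$ and a final segment $\tau_0 > \tau_1 > \cdots$, both indexed by $\NN$. The set $U := I \setminus \{\beta_k : k \in \NN\}$ is non-empty. It has no minimum, since by (R1) a minimum would have an immediate predecessor in $I$, which would be some $\beta_k$. Choose a strictly decreasing sequence $(\gamma_i)_{i < \theta}$ which is coinitial in $U$, where $\theta$ is an infinite regular cardinal.

Suppose first that $\theta$ is uncountable. Partition $\theta$ into cofinal subsets $S_j$, for $j < \theta$. By the claim, there is an $x$ such that $F(x, \gamma_i) = \gamma_j$ whenever $i \in S_j$. The definable sets
\[
X_j := \{\gamma \in I : F(x, \gamma) = \gamma_j\} \qquad (j < \theta)
\]
are pairwise disjoint, and each contains a coinitial subset of $U$. So their minima are uncountably many distinct elements of the countable set $I \setminus U$, which is impossible.

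Suppose now that $\theta = \omega$. By the claim, there are $x, y \in \OO_K$ with $F(x, \tau_k) = \gamma_k$ and $F(y, \tau_k) = \beta_k$ for all $k \in \NN$. The definable set
\[
\{\tau \in I : F(y, \tau') < F(y, \tau) < F(x, \tau') \text{ for all } \tau' \in I \text{ with } \tau' > \tau\}
\]
contains every $\tau_k$, so its minimum $\tau$ is smaller than every $\tau_k$. Hence $\beta_k < F(y, \tau) < \gamma_k$ for all $k$. Thus $F(y, \tau)$ is an element of $U$ below every $\gamma_k$, contradicting coinitiality.
\end{proof}

\begin{cor}\label{c.ultra}
Let $K$ be an ultraproduct of spherically complete $\LL$-structures. Then $K$ is definably spherically complete. Suppose that there is a pair of $\LL$-formulas which, for each $m$, defines a register of size at least $m$ in almost all factors. Then $\Th(K)$ has no spherically complete model.
\end{cor}

\begin{proof}
Definable spherical completeness is expressed by a set of first order sentences. So is the statement that a given pair of formulas defines a register of infinite size. Apply \L o\'s's Theorem and Proposition~\ref{p.reg}.
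\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.no}]
If $\Th(K)$ has no spherically complete model, the empty predicate will do. Otherwise, let $E \equiv K$ be spherically complete, and fix $m \ge 1$. As $E$ is infinitely ramified, it has values
\[
1 > \lambda_1 > \lambda_2 > \dots > \lambda_{m^2} > |p|.
\]
Set $I := \{\lambda_m, \lambda_{2m}, \dots, \lambda_{m^2}\}$. Let $\mathscr{B}_0 := \{\OO_E\}$, and for $1 \le j \le m$ let $\mathscr{B}_j$ be the partition of $\OO_E$ into open balls of radius $\lambda_{jm}$. Each $B \in \mathscr{B}_{j-1}$ contains at least $m$ members of $\mathscr{B}_j$. Indeed, if $b \in B$ and $|y_i| = \lambda_{(j-1)m+i}$, then $b + y_1, \dots, b + y_m$ lie in $B$ and in different members of $\mathscr{B}_j$. So we can choose a map $F(\cdot, \lambda_{jm})\colon \OO_E \to I$ which is constant on each member of $\mathscr{B}_j$ and surjective on each member of $\mathscr{B}_{j-1}$.

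Let $E_m$ be the expansion of $E$ by the predicate
\[
\{(x, y, z) : x \in \OO_E,\ |y| \in I,\ F(x, |y|) = |z|\}.
\]
In $E_m$, the pair $(I, F)$ is a register of size $m$, defined by formulas that do not depend on $m$. Since all elements of $I$ exceed $|p|$, the predicate is the preimage of a subset of $\RV_1^3$.

A non-principal ultraproduct $E^*$ of the $E_m$ is therefore an $\RV$-expansion of a model of $\Th(K)$, and it is $0$-\hmix-minimal by Lemma~\ref{l.resp}. By Corollary~\ref{c.ultra}, it is definably spherically complete and its theory has no spherically complete model. Finally, $K$ embeds elementarily into the $\LL$-reduct of any sufficiently saturated model of $\Th(E^*)$.
\end{proof}

For Theorem~\ref{t.padic}, we define registers from the angular component map by means of Artin--Schreier congruences. The use of such equations together with the powers of a uniformizer goes back to the undecidability proofs for $\FF_p((t))$ with a cross-section; see \cite{BDL}. Kartas \cite{Kar} carried that method over to highly ramified $p$-adic fields by working modulo $p$, as we do here.

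\begin{proof}[Proof of Theorem~\ref{t.padic}]
Let $E$ be a finite extension of $\QQ_p$ with residue field $k$ and ramification index $e$, and let $\ac$ be given by the uniformizer $\pi$. The map $\ac$ is uniformly interdefinable with its kernel $P := \pi^{\ZZ}(1 + p\OO_E)$, which is a union of fibers of $\rv_1$. So the ultraproduct $K$ is an $\RV$-expansion of a pure Henselian field, and it is $0$-\hmix-minimal by Lemma~\ref{l.resp}. It is definably spherically complete by Corollary~\ref{c.ultra}. If the ramification indices are bounded on a set in the ultrafilter, then $K$ is finitely ramified and Theorem~\ref{t.imm} applies.

For the converse, by Corollary~\ref{c.ultra} it suffices to define a register in each $E$ with $e > 2p$, in such a way that its size tends to infinity with $e$. In what follows, ``definable'' means definable by a formula that depends only on $p$. We identify an integer $i$ with the value $|\pi|^i$, so that the order and the addition of $\ZZ$ are definable, and so is
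\[
J := \{i \in \ZZ : 0 \le pi < e\}.
\]
There is an isomorphism $\OO_E/p\OO_E \cong k[t]/(t^e)$ sending $\pi$ to $t$. For $x \in \OO_E$ and $i < e$, let $x_i \in k$ be the coefficient of $t^i$ in the image of $x$, with $x_i := 0$ for $i < 0$. As $k$ is finite, $\wp(k) := \{c^p - c : c \in k\}$ is a proper subgroup of $k$. Set
\[
D(x) := \{i \in J : x_i \notin \wp(k)\}.
\]

\begin{claim*}
The relation $i \in D(x)$ is definable.
\end{claim*}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\square$ (Claim)}
Let $i \in J$. We show that $x_i \in \wp(k)$ if and only if there are $y, z_1, \dots, z_{p-1} \in \OO_E$ with
\begin{equation}\label{eq.AS}
\pi^{(p-1)i}(x + y) \equiv y^p + \sum_{j=1}^{p-1} \pi^j z_j^p \pmod{\pi^{pi+1}}.
\end{equation}
Since $pi + 1 \le e$, this is an equation in $k[t]/(t^{pi+1})$. The sum on the right contributes nothing in degrees divisible by $p$, and since $k$ is perfect, its other coefficients can be prescribed freely. So, given $y$, suitable $z_j$ exist if and only if
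\[
x_{ph - (p-1)i} + y_{ph - (p-1)i} = y_h^p \qquad \text{for } h = 0, \dots, i.
\]
For $h < i$ we have $ph - (p-1)i < h$, so these equations can be solved successively for $y_0, \dots, y_{i-1}$. The last equation is $x_i = y_i^p - y_i$. This proves the equivalence.

The congruence \eqref{eq.AS} is unchanged if $\pi$ and $\pi^i$ are replaced by any elements of $P$ of the same valuations. Hence its solvability is a definable condition on $x$ and $i$.
\end{proof}

Every subset of $J$ has the form $D(x)$, so we can quantify over subsets of $J$. In particular, divisibility between positive elements of $J$ is definable: $a$ divides $b$ if and only if $b$ lies in every $S \subseteq J$ with $0 \in S$ and $(S + a) \cap J \subseteq S$.

Let $m$ be the largest positive integer with $m(m+1) \in J$. It exists because $e > 2p$, and it tends to infinity with $e$. It is definable, since $m(m+1) \in J$ means that $m$ and $m + 1$ have a positive common multiple in $J$. The map $j \mapsto jm$ on $\{1, \dots, m\}$ is definable as well: $jm$ is the least positive multiple $w$ of $m$ such that $w + j$ lies in $J$ and is divisible by $m + 1$.

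Now set $I := \{|\pi|^{jm} : 1 \le j \le m\}$ and $F(x, |\pi|^{jm}) := |\pi|^{rm}$, where $r$ is the least element of $\{1, \dots, m\}$ with $(j-1)m + r \in D(x)$, and $r := m$ if there is none. Then $I$ and $F$ are definable, and (R1) holds because $I$ is finite. If $|x - x'| < |\pi|^{jm}$, then $x$ and $x'$ have the same coefficients in all degrees up to $jm$, which gives (R2). The coefficients of $x$ in degrees $(j-1)m + 1, \dots, jm$ can be changed arbitrarily by adding an element of valuation less than $|\pi|^{(j-1)m}$, which gives (R3). So $(I, F)$ is a register of size $m$.
\end{proof}

\begin{rmk}
Assuming a stronger form of Hensel minimality does not help. The sort $\RV_1$ is a quotient of the leading term structure of the coarsening with ring $\OO[1/p]$, so by \cite[Theorem~4.1.19]{CHR} our expansions also preserve $\omega$-\hecc-minimality. In particular, the fields in Theorem~\ref{t.padic} are $\omega$-\hecc-minimal.
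\end{rmk}

We finish with two examples in which spherically complete elementary extensions do exist. Write $\mathfrak{c} := 2^{\aleph_0}$. In a spherically complete field of mixed characteristic with value group $\QQ$, the residue ring modulo $p$ has at least $\mathfrak{c}$ elements, as one sees from an infinite binary tree of balls with radii between $|p|$ and $1$. Let $k$ be an algebraically closed field of characteristic $p$ with $\#k \le \mathfrak{c}$, and let $E$ be a spherically complete field of characteristic $0$ with residue field $k$ and value group $\QQ$. Krull's bound $\#E \le (\#k)^{\aleph_0}$ shows that $E$ and $\OO_E/p\OO_E$ both have cardinality $\mathfrak{c}$. The expansions of $E$ below are $\RV$-expansions, so their elementary substructures are $0$-\hmix-minimal and definably spherically complete.

\begin{exa}\label{e.noimm}
Take $\#k = \mathfrak{c}$, expand $E$ by an injection $\OO_E/p\OO_E \to k$, and let $K \prec E$ be countable. Every immediate elementary extension of $K$ has value group $\QQ$ and countable residue field, and hence a countable residue ring modulo $p$. So $K$ has a spherically complete elementary extension, but no immediate one.
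\end{exa}

\begin{exa}\label{e.many}
Take $k$ countable, and fix a relation $G \subseteq (\OO_E/p\OO_E) \times k$ whose fibers $G_u \subseteq k$ are pairwise distinct. For each $S \subseteq \OO_E/p\OO_E$, let $E_S := (E, G, S)$, and choose a countable $K_S \prec E_S$ with residue field $k$ and value group $\QQ$. The structure $K_S$ is determined by its underlying set and by the trace of $S$ on it, so there are at most $\mathfrak{c}$ possibilities for it. Since $2^{\mathfrak{c}}$ has cofinality greater than $\mathfrak{c}$, a single structure $K$ occurs as $K_S$ for $2^{\mathfrak{c}}$ sets $S$.

An isomorphism $E_S \to E_{S'}$ over $K$ fixes $k$ pointwise. As it preserves $G$, it fixes $\OO_E/p\OO_E$ pointwise, and so $S = S'$. Thus the countable field $K$ has $2^{\mathfrak{c}}$ spherically complete immediate elementary extensions, no two of which are isomorphic over $K$.
\end{exa}

\section{Related questions}\label{sec:qu}

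All our counterexamples use some additional structure on $\RV_1$, if only an angular component map. We do not know whether this can be avoided.

\begin{qu}
Does every definably spherically complete valued field of mixed characteristic have a spherically complete elementary extension in the pure valued field language?
\end{qu}

The answer is yes if the residue field is perfect and the value group is $p$-divisible, by the proof of Corollary~\ref{c.tame}. A positive answer in general would have consequences in characteristic $p$. Let $E$ be the fraction field of a Cohen ring of $\FF_p((t))$, with the composition of the $p$-adic and $t$-adic valuations. Then $E$ is spherically complete, and its $p$-adic valuation is definable, so it interprets the valued field $\FF_p((t))$. A positive answer for the elementary extensions of $E$ would therefore imply that every elementary extension of $\FF_p((t))$ has a spherically complete elementary extension. As far as we know, this is open.

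Finally, a register of infinite size gives the independence property, by (R2) and (R3). This suggests looking for a positive result under a combinatorial hypothesis.

\begin{qu}
Does every definably spherically complete $0$-\hmix-minimal field with NIP theory have a spherically complete elementary extension?
\end{qu}

\end{document}
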